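\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ddc}{dd^c}
\newcommand{\id}{{\rm id}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Zc}{\mathcal{Z}}

\title{A short proof of the equidistribution of saddle periodic points for H\'enon-type automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Dinh and Sibony: the saddle periodic points of a H\'enon-type automorphism of $\C^k$ are equidistributed with respect to its equilibrium measure, with bounds on their multipliers. Starting from the mixing and the hyperbolicity of this measure, the proof only needs Pesin charts, the contraction principle, the Chern-Levine-Nirenberg inequality and B\'ezout's theorem. Laminar currents, densities of currents and symbolic coding are not used.
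\end{abstract}

\noindent
{\bf Classification AMS 2020:} 37F80, 32H50, 37D25.

\section{Introduction} \label{intro}

Consider a polynomial automorphism $f$ of $\C^k$ which is not affine. Viewed as birational maps of $\P^k$, the maps $f$ and $f^{-1}$ have non-empty indeterminacy sets $I_+$ and $I_-$, both located at infinity. This note is about the following class of maps, singled out by Sibony \cite{Sibony}.

\begin{definition} \rm
The automorphism $f$ is {\it of H\'enon type}, or {\it regular}, when $I_+$ and $I_-$ are disjoint.
\end{definition}

From now on, $f$ is such a map. We recall some facts from \cite{Sibony}. The algebraic degrees $d_\pm\geq 2$ of $f^{\pm1}$ satisfy $d_+^p=d_-^{k-p}$ for some integer $1\leq p\leq k-1$. Call $d$ this common value. The points whose two-sided orbit is bounded form a compact subset $K$ of $\C^k$. The {\it Green functions}
$$G_\pm:=\lim_{n\to\infty} d_\pm^{-n}\log^+\|f^{\pm n}\|$$
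are continuous and plurisubharmonic (psh) on $\C^k$, and $G_\pm\circ f^{\pm 1}=d_\pm G_\pm$. The {\it equilibrium measure}
$$\mu:=(\ddc G_+)^p\wedge(\ddc G_-)^{k-p}$$
is an invariant probability measure carried by $K$.

Let $P_n$ be the set of fixed points of $f^n$ in $\C^k$. The {\it multipliers} of $a\in P_n$ are the eigenvalues of $Df^n(a)$, repeated according to multiplicity. Let $SP_n\subset P_n$ be the set of saddle points. Given $0<\epsilon<1$, let $SP_n^\epsilon\subset SP_n$ consist of the points with $p$ multipliers of modulus $>(d_+-\epsilon)^{n/2}$ and $k-p$ multipliers of modulus $<(d_--\epsilon)^{-n/2}$. Our purpose is to give a simple proof of the main result of \cite{DS16}.

\begin{theorem}[Dinh-Sibony] \label{th_main}
If $Q_n$ is any one of the sets $P_n$, $SP_n$, $SP_n^\epsilon$, then
$$\lim_{n\to\infty} d^{-n}\sum_{a\in Q_n}\delta_a=\mu$$
in the weak sense. The points of $P_n$ may be counted with or without multiplicity.
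\end{theorem}

For $k=2$, the equidistribution is due to Bedford-Lyubich-Smillie \cite{BLS2}. Their proof relies on the local product structure of $\mu$ obtained in \cite{BLS1}. A recent preprint of de Th\'elin-Dinh-Kaufmann \cite{DDK} gives an exponential rate in that case. For arbitrary $k$, Dinh and Sibony show that the graph of $f^n$ is mostly transverse to the diagonal. They use woven currents, their lifts to Grassmannian bundles and the theory of densities. This method was extended to H\'enon-like maps by Luo-Zhou \cite{LZ25}.

The shortest earlier route that we know of was also found by Luo-Zhou \cite{LZ26a,LZ26b}. It covers a much larger class of maps, and consists in transferring the problem to a countable Markov shift. The transfer rests on two deep results: the coding of non-uniformly hyperbolic systems, due to Sarig \cite{Sarig} and extended in \cite{BenOvadia,LOP}, and Buzzi's injective recoding theorem \cite{Buzzi}. One then concludes with Gurevich's theory of measures of maximal entropy and the convergence theorem for countable Markov chains.

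The proof below needs none of these tools. Its dynamical inputs are the mixing of $\mu$, de Th\'elin's bounds on its Lyapounov exponents, and the Oseledec-Pesin reduction theorem. They are stated in Section \ref{section_prelim}. The mixing and the hyperbolicity of $\mu$ are also taken as known in \cite{DS16}, and de Th\'elin's theorem is used in \cite{LZ26b} as well.

Here is the strategy. By B\'ezout's theorem, there are at most $d^n+o(d^n)$ periodic points, so it is enough to construct sufficiently many saddles. Take a set $E$ of points which share a common Pesin chart. A point of $E$ which returns to $E$ at time $n$ belongs to a {\it cell}, an open set on which $f^n$ behaves like one branch of a horseshoe. Each cell contains a saddle point. The Chern-Levine-Nirenberg inequality shows that the relevant part of a cell has measure at most $cd^{-n}$. If $N_n$ is the number of cells which meet $E\cap f^{-n}(E)$, mixing gives
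$$\mu(E)^2\leq c\, d^{-n}N_n+o(1).$$

This is the right order of growth, and the difficulty lies in the constant: the theorem requires $d^{-n}N_n\geq \mu(E)-o(1)$. It is for this purpose that one usually needs a product structure or a Markov structure for $\mu$. Our observation is that the crude estimate improves itself. Cells can be concatenated and $c$ does not depend on their length. So for orbits which return $j$ times to $E$, at widely spaced intervals $n_1,\ldots,n_j$, the same argument gives
$$\mu(E)^{j+1}\leq c\prod_{i=1}^j d^{-n_i}N_{n_i}+o(1).$$
When we take $j$-th roots and let $j\to\infty$, the constant $c$ disappears and we are left with the sharp bound, see Proposition \ref{prop_count}.

The other ingredients are classical. Matching a lower bound obtained from mixing with an algebraic upper bound is the scheme of \cite{BLS2} and Briend-Duval \cite{BriendDuval}, see also Lyubich \cite{Lyubich}. Lemmas \ref{lemma_cell} and \ref{lemma_saddle} are a version of Katok's closing lemma \cite{Katok}, written in the coordinates natural for the crossed mappings of Hubbard-Oberste-Vorth \cite{HO}. The use of one chart for many points goes back to \cite{Katok}, see also \cite{Sarig}. Removing a constant by taking high powers is the familiar tensor power trick. We have not seen it applied to this problem.

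\section{Preliminary on periodic points and Pesin charts} \label{section_prelim}

This section lists the results that we quote. It also contains two standard facts, with proofs: the upper bound for $\#P_n$ and a convenient form of Pesin charts.

We write $z=(z',z'')$ for the points of $\C^k=\C^p\times\C^{k-p}$. The two factors carry their Euclidean norms, and $\C^k$ carries the norm $|z|:=\max(\|z'\|,\|z''\|)$. Operator norms refer to these norms. The open unit ball $\U:=\{|z|<1\}$ is a product of two Euclidean balls.

\medskip\noindent
{\bf Results that we quote.}
Let $\chi_1\geq\cdots\geq\chi_k$ be the Lyapounov exponents of $\mu$, repeated according to their complex multiplicity.

\begin{theorem} \label{th_mu}
The measure $\mu$ is mixing: $\mu(E\cap f^{-n}(F))\to\mu(E)\mu(F)$ for all Borel sets $E,F$. Moreover,
$$\chi_p\geq \tfrac12\log d_+\quad\text{and}\quad \chi_{p+1}\leq -\tfrac12\log d_-.$$
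\end{theorem}

For the mixing property and the fact that $\mu$ has entropy $\log d$, see \cite{Sibony,GuedjSibony,DS05,deThelin10}. The inequalities are a case of \cite[Corollaire 3]{deThelin08}. That result concerns a meromorphic map whose dynamical degree $\lambda_p$ is larger than all the other ones, and an ergodic measure of entropy $\log\lambda_p$ which integrates the logarithm of the distance to the critical and indeterminacy sets. It asserts that $\chi_p\geq\frac12\log(\lambda_p/\lambda_{p-1})$ and $\chi_{p+1}\leq\frac12\log(\lambda_{p+1}/\lambda_p)$. In our case, $\lambda_q=d_+^q$ for $q\leq p$ and $\lambda_q=d_-^{k-q}$ for $q\geq p$, and the integrability holds because $K$ is compact in $\C^k$.

The next statement is the Oseledec-Pesin reduction theorem for the cocycle $Df$, with the blocks grouped according to the sign of the exponents. See \cite[Theorem S.2.10]{KH}, and \cite[\S 3]{deThelin08} for the complex form.

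\begin{theorem} \label{th_Pesin}
For every $\gamma>0$, there are an invariant Borel set $X\subset K$ with $\mu(X)=1$ and a Borel map $x\mapsto C_x\in {\rm GL}(k,\C)$ on $X$ such that, for every $x\in X$,
\begin{enumerate}
\item $\frac1n\log\|C_{f^n(x)}\|$ and $\frac1n\log\|C^{-1}_{f^n(x)}\|$ tend to $0$ as $n\to\pm\infty$;
\item $C_{f(x)}^{-1}Df(x)C_x=\diag(A_x,B_x)$ with blocks of sizes $p$ and $k-p$ satisfying
$$\|A_x\|\leq e^{\chi_1+\gamma},\qquad \|A_x^{-1}\|\leq e^{-\chi_p+\gamma},\qquad \|B_x\|\leq e^{\chi_{p+1}+\gamma}.$$
\end{enumerate}
\end{theorem}

Finally, we will use the Chern-Levine-Nirenberg inequality \cite[Chapter III, \S3]{Demailly}. There is a constant $c_0$, depending only on $k$ and $p$, such that
\begin{equation} \label{eq_CLN}
\int_{\frac12\U}(\ddc u)^p\wedge(\ddc v)^{k-p}\leq c_0\|u\|_{L^\infty(\U)}^p\|v\|_{L^\infty(\U)}^{k-p}
\end{equation}
for all bounded continuous psh functions $u,v$ on $\U$.

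\medskip\noindent
{\bf The number of periodic points.}
The following bound is well known.

\begin{lemma} \label{lemma_Bezout}
Counted with multiplicity, $P_n$ has at most $(1+k2^{-n})d^n$ points.
\end{lemma}
\proof
The set $P_n$ is algebraic and contained in $K$, hence finite. Let $\Gamma\subset\P^k\times\P^k$ be the closure of the graph of $f^n$ and let $\Delta$ be the diagonal. Move $\Delta$ by a generic automorphism of $\P^k\times\P^k$ close to the identity. The intersection with $\Gamma$ becomes finite, and the isolated points of $\Gamma\cap\Delta$ persist with their total multiplicity. So the number to be estimated is at most the intersection number $\Gamma\cdot\Delta$.

The diagonal is cohomologous to $\sum_{q=0}^k L_q\times L'_{k-q}$, where $L_q$ and $L'_{k-q}$ are generic linear subspaces of dimensions $q$ and $k-q$. Hence $\Gamma\cdot\Delta=\sum m_q$, where $m_q$ is the number of points $z\in L_q\cap\C^k$ with $f^n(z)\in L'_{k-q}$. These points are the solutions of $q$ equations of degree at most $d_+^n$ on $L_q\cap\C^k$. Their images by $f^n$ are the solutions of $k-q$ equations of degree at most $d_-^n$ on $L'_{k-q}\cap\C^k$. By B\'ezout's theorem, $m_q\leq\min\big(d_+^{qn},d_-^{(k-q)n}\big)$. This gives $m_p\leq d^n$ and $m_q\leq 2^{-n}d^n$ for $q\not=p$.
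\endproof

\noindent
{\bf Pesin charts.}
Fix $0<\epsilon<1$ and two numbers $\alpha,\beta$ with
$$(d_+-\epsilon)^{1/2}<\alpha<d_+^{1/2}\quad\text{and}\quad d_-^{-1/2}<\beta<(d_--\epsilon)^{-1/2}.$$
Then $\theta:=\max(\alpha^{-1},\beta)<1$. Let $\eta>0$ be so small that
\begin{equation} \label{eq_eta}
\alpha-\eta>(d_+-\epsilon)^{1/2},\qquad \beta+\eta<(d_--\epsilon)^{-1/2},\qquad \kappa:=\frac{2\eta}{1-\theta}<1.
\end{equation}
In particular, $\beta+\eta\leq\theta+\eta<1<\alpha-\eta$. The number $\eta$ stays fixed until the last step of the proof, where it tends to $0$.

\begin{definition} \label{def_hyp} \rm
An automorphism $g$ of $\C^k$ is {\it $\eta$-hyperbolic} if it can be written as
$$g(z)=(Az',Bz'')+R(z),$$
where $A,B$ are linear maps with $\|A^{-1}\|\leq\alpha^{-1}$, $\|B\|\leq\beta$, and where $|R|\leq\eta$, $\|DR\|\leq\eta$ on $\overline\U$.
\end{definition}

\begin{proposition} \label{prop_chart}
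There are an invariant Borel set $X$, a Borel set $Y\subset X$ with $\mu(Y)>0$, and affine automorphisms $\psi_x$ of $\C^k$, $x\in X$, such that
\begin{enumerate}
\item $x\in\psi_x(\frac12\U)$ and $\psi_{f(x)}^{-1}\circ f\circ\psi_x$ is $\eta$-hyperbolic for every $x\in X$;
\item the maps $\psi_x$ with $x\in Y$ are all equal to the same map $\psi$.
\end{enumerate}
\end{proposition}
\proof
By Theorem \ref{th_mu}, we can choose $\gamma>0$ with $e^{\chi_p-4\gamma}\geq\alpha$ and $e^{\chi_{p+1}+4\gamma}\leq\beta$. Apply Theorem \ref{th_Pesin} and set
$$\ell(x):=\sup_{n\in\Z}e^{-\gamma|n|}\max\big(\|C_{f^n(x)}\|,\|C_{f^n(x)}^{-1}\|\big).$$
We have $1\leq \ell(x)<\infty$ and $e^{-\gamma}\leq \ell(f(x))/\ell(x)\leq e^\gamma$. For a constant $0<r<1$, define
$$\phi_x(z):=x+r\ell(x)^{-3}C_xz\quad\text{and}\quad g_x:=\phi_{f(x)}^{-1}\circ f\circ\phi_x.$$
Then $g_x(0)=0$ and $Dg_x(0)=\big(\ell(f(x))/\ell(x)\big)^3\diag(A_x,B_x)$. By the choice of $\gamma$, the two blocks of this matrix satisfy the bounds on $A$ and $B$ in Definition \ref{def_hyp}. If $c_1$ is a bound for $\|D^2f\|$ on $K+2\U$, we have on $2\U$
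$$\|D^2g_x\|\leq r^{-1}\ell(f(x))^4\cdot c_1\cdot \big(r\ell(x)^{-2}\big)^2\leq c_1e^{4\gamma}r.$$
Fix $r$ so small that all the $g_x$ are $(\eta/2)$-hyperbolic.

The maps $g_x$ are bounded in $\Cc^2(2\U)$, uniformly in $x$. So there is an open neighbourhood $\Vc$ of the identity in the affine group such that, for all $\sigma,\tau\in\Vc$ and $x\in X$, the map $\tau^{-1}\circ g_x\circ\sigma$ is $\eta$-hyperbolic and $0\in\sigma(\frac12\U)$. Pick $\psi$ in the support of the image of $\mu$ by $x\mapsto\phi_x$. The set $Y:=\{x\in X:\ \phi_x^{-1}\circ\psi\in\Vc\}$ has positive measure. Put $\psi_x:=\psi$ for $x\in Y$ and $\psi_x:=\phi_x$ otherwise. In both cases $\psi_x=\phi_x\circ\sigma_x$ with $\sigma_x\in\Vc$, which gives the result.
\endproof

\section{Cells of H\'enon-type maps} \label{section_cell}

In this section, we define the cells, find a saddle point in each of them and bound their measure. Theorem \ref{th_main} is invariant under affine changes of coordinates, so we may assume that $\psi=\id$ in Proposition \ref{prop_chart}. Then $Y\subset\frac12\U$. We only consider lengths $n\geq n_0$, where $n_0\geq1$ is fixed with $\theta^{n_0}\leq\kappa/2$.

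\begin{definition} \label{def_cell} \rm
A {\it cell of length $n$} is an open set of the form
$$Z=\big\{z\in\C^k:\ f^i(z)\in\psi_i(\U)\ \text{ for } 0\leq i\leq n\big\},$$
where the $\psi_i$ are affine automorphisms, $\psi_0=\psi_n=\id$, and $g_i:=\psi_{i+1}^{-1}\circ f\circ\psi_i$ is $\eta$-hyperbolic for $0\leq i<n$.
\end{definition}

Two properties are immediate.
\begin{enumerate}
\item[(a)] Every point $x$ of $Y\cap f^{-n}(Y)$ lies in a cell of length $n$: take $\psi_i:=\psi_{f^i(x)}$.
\item[(b)] If $Z$ and $\widetilde Z$ are cells of lengths $n$ and $m$, then $Z\cap f^{-n}(\widetilde Z)$ is a cell of length $n+m$: concatenate the two sequences of charts.
\end{enumerate}

An orbit in a cell is best described by its final unstable coordinate and its initial stable coordinate. So we define $\pi_n:\C^k\to\C^k$ by
$$\pi_n(z):=\big(f^n(z)',z''\big).$$

\begin{lemma} \label{lemma_cell}
Let $Z$ be a cell of length $n$. Then $\pi_n:Z\to\U$ is biholomorphic. The map $H$ defined on $\U$ by
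$$H(\pi_n(z)):=\big(z',f^n(z)''\big)\quad\text{for } z\in Z$$
is $\kappa$-Lipschitz and takes its values in $(\theta+\eta)\overline\U$. Two cells of the same length are either equal or disjoint.
\end{lemma}
\proof
Write $g_i=\diag(A_i,B_i)+R_i$ as in Definition \ref{def_hyp}. Setting $z_i:=\psi_i^{-1}(f^i(z))$, we identify $Z$ with the set of $(z_0,\ldots,z_n)\in\U^{n+1}$ such that $z_{i+1}=g_i(z_i)$ for all $i<n$. Given $\zeta\in\U$, these relations together with $\pi_n(z)=\zeta$ are equivalent to the system
\begin{equation} \label{eq_system}
\begin{aligned}
z_n'&=\zeta', &\qquad z_i'&=A_i^{-1}\big(z_{i+1}'-R_i(z_i)'\big),\\
z_0''&=\zeta'', &\qquad z_{i+1}''&=B_iz_i''+R_i(z_i)'',
\end{aligned}
\qquad 0\leq i<n.
\end{equation}
The right-hand sides define a map from $\overline\U^{n+1}$ to $\U^{n+1}$ which is $(\theta+\eta)$-Lipschitz for the norm $\max_i|z_i|$. It has a unique fixed point. So $\pi_n:Z\to\U$ is a holomorphic bijection, hence biholomorphic. We have $H(\zeta)=(z_0',z_n'')$, and (\ref{eq_system}) gives $|H(\zeta)|\leq\theta+\eta$.

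Let $(v_i)$ be the difference of the solutions associated with two points $\zeta,\widetilde\zeta$ of $\U$, and let $s:=\max_i|v_i|$. By (\ref{eq_system}),
$$\|v_i'\|\leq\theta\|v_{i+1}'\|+\eta s\quad\text{and}\quad \|v_{i+1}''\|\leq\theta\|v_i''\|+\eta s\quad\text{for } 0\leq i<n.$$
It follows that $s\leq\max\big(|\zeta-\widetilde\zeta|,(\theta+\eta)s\big)$, hence $s\leq|\zeta-\widetilde\zeta|$. Iterating the same inequalities, we get
$$|H(\zeta)-H(\widetilde\zeta)|=\max\big(\|v_0'\|,\|v_n''\|\big)\leq\Big(\theta^n+\frac{\eta}{1-\theta}\Big)s\leq\kappa|\zeta-\widetilde\zeta|.$$

Finally, $Z$ is the image of a continuous section of $\pi_n$ over $\U$, so it is connected and closed in $\pi_n^{-1}(\U)$. Being open, it is a connected component of $\pi_n^{-1}(\U)$. This proves the last assertion.
\endproof

\begin{lemma} \label{lemma_saddle}
The map $H$ has a unique fixed point $a$, and $a\in Z\cap SP_n^\epsilon$.
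\end{lemma}
\proof
Since $H$ is a contraction with values in $(\theta+\eta)\overline\U\subset\U$, it has a unique fixed point $a$. If $z\in Z$ is the point with $\pi_n(z)=a$, then $(f^n(z)',z'')=a=(z',f^n(z)'')$. So $a=z=f^n(z)$.

The matrix $M:=Df^n(a)$ is the product of the matrices $Dg_i(z_i)$, where $z_i\in\U$ is as above. If $w=Dg_i(z_i)v$, then
$$\|w'\|\geq\alpha\|v'\|-\eta|v|\quad\text{and}\quad \|w''\|\leq\beta\|v''\|+\eta|v|.$$
Consider the cone $V:=\{\|v'\|\geq\|v''\|\}$. If $v\in V$, we get $w\in V$ and $|w|\geq(\alpha-\eta)|v|$. Consequently, if $w\not\in V$, then $v\not\in V$ and $|w|=\|w''\|\leq(\beta+\eta)|v|$. Hence, for every $j\geq1$,
\begin{align*}
|M^jv|&\geq(\alpha-\eta)^{nj}|v| &&\text{for } v\in\C^p\times\{0\},\\
|M^{-j}w|&\geq(\beta+\eta)^{-nj}|w| &&\text{for } w\in\{0\}\times\C^{k-p}.
\end{align*}
By the first estimate, the sum of the generalized eigenspaces of $M$ for the eigenvalues of modulus $<(\alpha-\eta)^n$ meets $\C^p\times\{0\}$ only at $0$. So at least $p$ multipliers have modulus $\geq(\alpha-\eta)^n$. In the same way, the second estimate gives at least $k-p$ multipliers of modulus $\leq(\beta+\eta)^n$. We conclude with (\ref{eq_eta}).
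\endproof

The next lemma is the only place where we use the expression of $\mu$ in terms of Green functions. What matters is that the constant does not depend on the length.

\begin{lemma} \label{lemma_mass}
There is a constant $c>0$ such that, for every $n$ and every cell $Z$ of length $n$,
$$\mu\big(Z\cap\pi_n^{-1}(\tfrac12\U)\big)\leq c\,d^{-n}.$$
\end{lemma}
\proof
Since $G_+\circ f^n=d_+^nG_+$ and $d=d_+^p$, we have
$$d^n\mu=\big(\ddc(G_+\circ f^n)\big)^p\wedge(\ddc G_-)^{k-p}.$$
Let $h:\U\to Z$ be the inverse of $\pi_n$. As $h$ is biholomorphic,
$$d^nh^*(\mu)=(\ddc u)^p\wedge(\ddc v)^{k-p}\quad\text{with}\quad u:=G_+\circ f^n\circ h,\quad v:=G_-\circ h.$$
Both $Z$ and $f^n(Z)$ are contained in $\U$. So $0\leq u\leq\sup_\U G_+$ and $0\leq v\leq\sup_\U G_-$, whatever $n$ and $Z$ are. It remains to apply (\ref{eq_CLN}).
\endproof

\section{Equidistribution of saddle periodic points} \label{section_equi}

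We keep the setting of Section \ref{section_cell}. For a Borel set $E\subset Y$, let $\Zc_n(E)$ be the family of cells of length $n$ which meet $E\cap f^{-n}(E)$. By property (a), they cover this set. The following sharp count is the heart of the proof.

\begin{proposition} \label{prop_count}
For every Borel set $E\subset Y$,
$$\liminf_{n\to\infty}d^{-n}\#\Zc_n(E)\geq\mu(E).$$
\end{proposition}
\proof
Otherwise, there are numbers $0<s<t<\mu(E)$ and an infinite set $S$ of integers such that $\#\Zc_n(E)\leq sd^n$ for $n\in S$. We choose inductively $n_1,n_2,\ldots$ in $S$ in such a way that, with $m_0:=0$ and $m_j:=n_1+\cdots+n_j$, the sets
$$E_j:=E\cap f^{-m_1}(E)\cap\ldots\cap f^{-m_j}(E)$$
satisfy $\mu(E_j)\geq t^j\mu(E)$. This holds for $E_0:=E$. Once $n_1,\ldots,n_j$ are chosen, mixing gives
$$\lim_{n\to\infty}\mu\big(E_j\cap f^{-m_j-n}(E)\big)=\mu(E_j)\mu(E)>t^{j+1}\mu(E).$$
So any large enough $n_{j+1}\in S$ is suitable.

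Let $j\geq1$ and $x\in E_j$. For $1\leq i\leq j$, the point $f^{m_{i-1}}(x)$ belongs to $E\cap f^{-n_i}(E)$, hence to some cell $Z_i\in\Zc_{n_i}(E)$. Therefore, $x$ belongs to
$$Z_1\cap f^{-m_1}(Z_2)\cap\ldots\cap f^{-m_{j-1}}(Z_j),$$
which is a cell of length $m_j$ by property (b). The number of choices for $(Z_1,\ldots,Z_j)$ is at most $s^jd^{m_j}$. Moreover, $\pi_{m_j}(x)\in\frac12\U$ because $x$ and $f^{m_j}(x)$ are in $Y\subset\frac12\U$. Lemma \ref{lemma_mass} now gives
$$t^j\mu(E)\leq\mu(E_j)\leq s^jd^{m_j}\cdot c\,d^{-m_j}=c\,s^j.$$
This is impossible for $j$ large.
\endproof

We next locate the saddle points obtained in this way. Define
$$\mu_n:=d^{-n}\sum_{a\in SP_n^\epsilon}\delta_a\quad\text{and}\quad \Lambda:=\frac{1+\kappa}{1-\kappa}.$$

\begin{lemma} \label{lemma_ball}
For all $b\in\C^k$ and $\rho>0$,
$$\liminf_{n\to\infty}\mu_n\big(b+\Lambda\rho\overline\U\big)\geq\mu\big(Y\cap(b+\rho\overline\U)\big).$$
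\end{lemma}
\proof
Put $W:=b+\rho\overline\U$ and $E:=Y\cap W$. Consider a cell $Z\in\Zc_n(E)$, the associated map $H$ and its fixed point $a\in Z\cap SP_n^\epsilon$. Choose $x\in Z\cap E\cap f^{-n}(E)$. The set $W$ is a product of two balls and contains $x$ and $f^n(x)$. So it also contains $\zeta:=(f^n(x)',x'')$ and $H(\zeta)=(x',f^n(x)'')$. It follows that
$$|a-b|\leq|H(a)-H(\zeta)|+|H(\zeta)-b|\leq\kappa\big(|a-b|+\rho\big)+\rho,$$
that is, $|a-b|\leq\Lambda\rho$. Distinct cells are disjoint, so they give distinct points $a$. Hence $\mu_n(b+\Lambda\rho\overline\U)\geq d^{-n}\#\Zc_n(E)$, and Proposition \ref{prop_count} applies.
\endproof

\noindent
{\bf End of the proof of Theorem \ref{th_main}.}
The measures $\mu_n$ are invariant and supported by $K$. Let $\nu$ be one of their limit values. It is invariant, and its mass is at most $1$ by Lemma \ref{lemma_Bezout}. Since the balls in Lemma \ref{lemma_ball} are closed, we have
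$$\nu\big(b+\Lambda\rho\overline\U\big)\geq\mu_{|Y}\big(b+\rho\overline\U\big)\quad\text{for all } b\in\C^k \text{ and } \rho>0.$$
Multiply this inequality by $\varphi(b)$, where $\varphi\geq0$ is continuous with compact support, and integrate in $b$ with respect to the Lebesgue measure. After division by $\rho^{2k}$, Fubini's theorem gives
$$\Lambda^{2k}\int\Big(\int_{\U}\varphi(z-\Lambda\rho w)\,dw\Big)d\nu(z)\geq\int_Y\Big(\int_{\U}\varphi(z-\rho w)\,dw\Big)d\mu(z).$$
Letting $\rho\to0$, we obtain $\Lambda^{2k}\nu\geq\mu_{|Y}$. As $\nu$ and $\mu$ are invariant, $\Lambda^{2k}\nu\geq\mu$ on each of the sets $f^j(Y)$, $j\in\Z$. By ergodicity, their union has full $\mu$-measure. So $\Lambda^{2k}\nu\geq\mu$ on $\C^k$.

The last inequality involves neither $Y$ nor the coordinates, and $\nu$ does not depend on $\eta$. When $\eta\to0$, with $\alpha$ and $\beta$ fixed, $\Lambda$ tends to $1$. Hence $\nu\geq\mu$, and the bound on the mass of $\nu$ forces $\nu=\mu$. This proves that $\mu_n\to\mu$.

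In particular, $\#SP_n^\epsilon=d^n+o(d^n)$. By Lemma \ref{lemma_Bezout}, if $Q_n$ is $SP_n$ or $P_n$, with or without multiplicities, the positive measure $d^{-n}\sum_{a\in Q_n}\delta_a-\mu_n$ has mass tending to $0$. The theorem follows.
\hfill $\square$

\begin{remark} \rm
By Lemma \ref{lemma_Bezout}, only $O(d^{n/2})$ points of $P_n$ have a minimal period smaller than $n$. So Theorem \ref{th_main} also holds for points of exact period $n$.
\end{remark}

\begin{remark} \rm
The proof works for all $\alpha,\beta$ with $1<\alpha<e^{\chi_p}$ and $e^{\chi_{p+1}}<\beta<1$. Therefore, for any small $\delta>0$, we can replace $SP_n^\epsilon$ with the set of points of $P_n$ having $p$ multipliers of modulus $>e^{n(\chi_p-\delta)}$ and $k-p$ multipliers of modulus $<e^{n(\chi_{p+1}+\delta)}$. This refinement is stated, with the proof omitted, in \cite[Remark 1.2]{LZ26b}. Our argument gives no rate of convergence.
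\end{remark}

\end{document}
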